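\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cO{\mathcal O}\def\cW{\mathcal W}
\def\bU{\mathbf U}\def\bR{\mathbf R}\def\p{\partial}\def\Sp{\mathbb S^2}

\begin{document}
\title[Electromagnetic shocks from weak pulses]{On the formation of electromagnetic shocks by pulses of weak intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

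\begin{abstract}
We prove shock formation, without symmetry, for the three-dimensional Maxwell equations in an isotropic dielectric with Lagrangian $-\frac12G(|E|^2)+\frac12|B|^2$, for either sign of $G''(0)\neq0$. Miao proved shock formation for the scalar model of this system, for constrained short pulse data which are posed at $t=-r_0$ and satisfy a largeness condition. We treat the system and the model together, with neither restriction. Every compactly supported short pulse of width $\delta\ll1$ with a nontrivial incoming part forms a shock. The shock time satisfies $|T|^{-1}=r_0^{-1}+\Gamma^{-1}+O(\delta)$, where $\Gamma$ is an explicit functional of the profile. This holds uniformly for $1\le r_0\le\infty$, and $r_0=\infty$ corresponds to data at past null infinity. For $G''(0)>0$ the electromagnetic shock forms in the slower of two light waves. The proof combines Alinhac's good unknown with anisotropic weights in time and a one-dimensional multiplier estimate.
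\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a smooth function with $G'(0)=1$ and $\kappa:=G''(0)\ne0$. We study the Maxwell system
\begin{equation}\label{M}\tag{M}
\p_tD=\nabla\times B,\qquad \p_tB=-\nabla\times E,\qquad D=G'(|E|^2)E,
\end{equation}
on $\mathbb R^{1+3}$, and the quasilinear wave equation
\begin{equation}\label{W}\tag{$\star$}
-\p_t\big(G'((\p_t\phi)^2)\p_t\phi\big)+\Delta\phi=0 .
\end{equation}
For the Kerr law $G(\rho)=\rho+\frac\kappa2\rho^2$, equation \eqref{W} reads $-(1+3\kappa(\p_t\phi)^2)\p_t^2\phi+\Delta\phi=0$. Miao and Yu \cite{MY} proved that certain incoming short pulses form shocks for this equation. Miao \cite{Mi} showed that the pulse may start arbitrarily far away, and hence be arbitrarily weak. He left the Maxwell system, which motivates the model, to future work. We sharpen his theorem and prove it for \eqref{M}.

\subsection{The Maxwell system and its scalar model}
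System \eqref{M} comes from the Lagrangian $-\frac12G(|E|^2)+\frac12|B|^2$. Equation \eqref{W} comes from the same Lagrangian with $E=\p_t\phi$ and $B=\nabla\phi$, and we regard it as the first order system $\p_tD=\nabla\cdot B$, $\p_tB=\nabla E$. In both cases we write $V=(E,B)$. The constraints, which are $\nabla\cdot D=\nabla\cdot B=0$ for \eqref{M} and $\nabla\times B=0$ for \eqref{W}, are propagated in time. The proof does not use them.

The model suppresses polarization. System \eqref{M} has two light speeds. They coincide at $E=0$, and only one of them is genuinely nonlinear. No single optical metric governs the solution.

\subsection{A geometric picture}
Put $r=|x|$ and $\omega=x/r$. For $t<0$ and a small $\delta>0$ we write
\begin{equation}\label{ansatz}
V=\frac{\delta^{1/2}}{r}\,U(t,s,\omega),\qquad s=\frac{r+t}{\delta},\qquad \tau=\frac1{|t|}-\frac1{r_0}.
\end{equation}
The \emph{incoming part} of $U=(U_E,U_B)$ is its orthogonal projection $\Pi U$, where
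\begin{align*}
\Pi U&=(e,\,e\,\omega), & e=e(U)&=\tfrac12(U_E+\omega\cdot U_B)&&\text{for \eqref{W}},\\
\Pi U&=(e,\,-\omega\times e), & e=e(U)&=\tfrac12\big(U_E-(\omega\cdot U_E)\omega+\omega\times U_B\big)&&\text{for \eqref{M}}.
\end{align*}
As $\delta\to0$, the incoming part formally solves the Keyfitz--Kranzer system \cite{KK}
\begin{equation}\label{KK}
\p_\tau e+\tfrac\kappa2\,\p_s(|e|^2e)=0 .
\end{equation}
Thus $\frac32\kappa|e|^2$ solves Burgers' equation. If $\rho_0$ is the initial value of $|e|^2$, its characteristics $s=\bar R$ and their inverse density $\bar\mu$ are
\begin{equation}\label{Rbar}
\bar R=u+\tfrac32\kappa\tau\rho_0(u,\omega),\qquad \bar\mu=\p_u\bar R=1+\tfrac32\kappa\tau\,\p_u\rho_0(u,\omega).
\end{equation}
We shall show that this picture is accurate for the exact solution up to and including the singular time.

\subsection{Main results}
\begin{definition}
A \emph{profile} is a smooth function $U_0$ on $(-\infty,1]\times\Sp$ which vanishes for $s\le0$. For \eqref{M} we also require that it extends smoothly by zero to $s\ge1$. We set
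\[
e_0=e(U_0),\qquad \rho_0=|e_0|^2,\qquad \Gamma=\max\big(-\tfrac32\kappa\,\p_s\rho_0\big).
\]
For $r_0<\infty$, a solution \emph{has data $U_0$} if $U=U_0$ at $t=-r_0$. For $r_0=\infty$ we require $U_0=\Pi U_0$. The phrase then means that $U=0$ for $s\le0$ and that, as $t\to-\infty$, $U$ tends pointwise to $U_0$ while $U$ and its first derivatives stay bounded.
\end{definition}

If $e_0\not\equiv0$ and $e_0$ vanishes at $s=1$, then $\p_s\rho_0$ takes both signs, so $\Gamma>0$.

\begin{MainTheorem}
Consider \eqref{M} or \eqref{W}. Let $\cB$ be a set of profiles which is bounded in every $C^k$ and satisfies $\inf_{\cB}\Gamma>0$. Let $m\ge1$ be an integer. There are $\delta_0,C>0$, depending only on $G$, $\cB$ and $m$, such that the following holds for all $U_0\in\cB$, $0<\delta\le\delta_0$ and $1\le r_0\le\infty$.

There are a time $T<0$ and a unique smooth solution with data $U_0$ in a region
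\[
\cW=\{-r_0\le t<T,\ \ r\le|t|+\delta\sigma(t,\omega)\}.
\]
For \eqref{W}, the lateral boundary of $\cW$ is the incoming characteristic hypersurface issuing from $s=1$. For \eqref{M} it is spacelike, and $3\le\sigma\le C$. The solution forms a shock at time $T$, in the following sense.
\begin{enumerate}
\item The shock time satisfies
\begin{equation}\label{time}
\Big|\frac1{|T|}-\frac1{r_0}-\frac1\Gamma\Big|\le C\delta .
\end{equation}
\item We have $|V|\le C\delta^{1/2}|t|^{-1}$ in $\cW$. For $T-C^{-1}\le t<T$,
\[
\frac{C^{-1}}{\delta^{1/2}(T-t)}\le\sup_{x:(t,x)\in\cW}|\p_r(rE)|\le\frac{C}{\delta^{1/2}(T-t)} .
\]
\item For these times the part $s\ge0$ of $\cW$ has coordinates $(t,u,\omega)$, with $s=R(t,u,\omega)$, in which $U$ and $R$ extend to $t=T$ with $C^m$ norms at most $C$. The function $\mu=\p_uR$ is positive for $t<T$ and vanishes somewhere at $t=T$. On
\[
\cO=\{(u,\omega):-\tfrac32\kappa\,\p_u\rho_0(u,\omega)>\Gamma/2\}
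\]
the level sets of $u$ are characteristic and $|\mu-\bar\mu|\le C\delta$. Off $\cO$ we have $\mu\ge\frac14$.
\end{enumerate}
If $r_0=\infty$, the solution satisfies the constraints automatically.
\end{MainTheorem}

\begin{remark}[Comparison with \cite{Mi}]
The data $\phi=\delta^{3/2}r_0^{-1}\phi_0(s,\omega)$, $\p_t\phi=\delta^{1/2}r_0^{-1}\phi_1(s,\omega)$ have $e_0=\frac12(\phi_1+\p_s\phi_0)+O(\delta)$. In \cite{Mi}, $\phi_0$ is determined by a no-outgoing-radiation condition, which gives $e_0=\phi_1+O(\delta)$. The shock criterion there is $\Gamma_0:=\max(-3\kappa\phi_1\p_s\phi_1)\ge1$, and the conclusion is a shock before $t=-1$. Here $\phi_0$ and $\phi_1$ are independent, and any $\Gamma>0$ suffices.

By \eqref{time}, for small $\delta$ the shock of those data precedes $t=-1$ if $\Gamma_0>r_0/(r_0-1)$, and follows it if $0<\Gamma_0<r_0/(r_0-1)$. So the constant in \cite{Mi} should be read as the limit of the exact threshold as $r_0\to\infty$. Solutions coming from $t=-\infty$ are also discussed in \cite{Mi}. We obtain existence and uniqueness for a prescribed radiation field.
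\end{remark}

\begin{remark}
Profiles may depend on $\delta$ and $r_0$. In particular, the theorem covers the divergence free data $D=\delta^{3/2}\nabla\times(r^{-1}a)$, $B=\delta^{3/2}\nabla\times(r^{-1}b)$, for any fixed tangential fields $a,b\in C_c^\infty((0,1)\times\Sp)$ with $b\not\equiv\omega\times a$. The maximum defining $\Gamma$ may be degenerate. We make no claim about the solution after time $T$, or about the part of the field which leaves $\cW$.
\end{remark}

\subsection{Pulses of weak intensity}
The initial field has size $\delta^{1/2}/r_0$. As in \cite{Mi}, it can be made arbitrarily small at a fixed pulse width. Scaling shows that the radiation field itself may be much smaller than $\delta^{1/2}$.

\begin{corollary}
Let $U_0\in\cB$, and replace the amplitude $\delta^{1/2}$ in \eqref{ansatz} by any $a\ge\delta_0^{-1/2}\delta$. If $r_0\ge a^2/\delta$, a shock forms at a time $T$ with
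\[
\frac1{|T|}=\frac1{r_0}+\frac\delta{a^2}\Big(\frac1\Gamma+O\Big(\frac{\delta^2}{a^2}\Big)\Big).
\]
\end{corollary}
\begin{proof}
Divide $(t,x)$ by $a^2/\delta$ and apply the Main Theorem with $\delta^2/a^2$ in place of $\delta$.
\end{proof}

\subsection{Historical works}
Alinhac \cite{Al2} proved blow-up without symmetry for quasilinear wave equations, under a nondegeneracy condition and by a Nash--Moser iteration. Christodoulou \cite{Ch1} developed the geometric theory of shock formation, and he introduced short pulse data in \cite{Ch2}. For the Euler equations with vorticity we refer to Luk and Speck \cite{LS} and to Buckmaster, Shkoller and Vicol \cite{BSV}. The boundary of the maximal development is studied in \cite{AS,SV}. Klainerman, Wang, Yang and Yu \cite{KWYY} recently showed that all nontrivial small compactly supported irrotational data form shocks.

The works closest to the scalar part of our theorem, besides \cite{MY,Mi}, are those of Lu and Yin \cite{LY} and of Ding, Xin and Yin \cite{DXY1,DXY2}. They treat scalar equations with a pulse starting at a fixed radius. The paper \cite{DXY1} removes the compatibility conditions on the pulse for steady supersonic potential flow, and remarks that its method would remove them in \cite{MY,LY} too. For \eqref{W}, our additions are the treatment of general data uniformly up to $r_0=\infty$ and the two-sided bound \eqref{time}.

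Our main contribution concerns \eqref{M}. Christodoulou and Perez \cite{CP} proved shock formation for plane electromagnetic waves in nonlinear crystals. In several dimensions, Speck treated wave systems with strictly separated speeds in which the fastest wave breaks \cite{Sp1}, and a transport equation coupled to a symmetric hyperbolic system \cite{Sp2}. For \eqref{M} the two light speeds are not uniformly separated, and for $\kappa>0$ the slower wave breaks. We know of no earlier proof of shock formation for \eqref{M} without symmetry.

\subsection{New features of the proof}
Until shortly before the shock we use nonlinear geometric optics for pulses, in the spirit of \cite{AR,CR}. Near the shock we use several known ideas. The characteristic change of variables and the good unknown are Alinhac's \cite{Al1,Al2}, and related unknowns give estimates without loss for the Euler equations in \cite{SV}. The $\mu$-weighted energies, the use of the sign of $\p_t\mu$, and the principle that high order energies may blow up at a controlled rate are Christodoulou's \cite{Ch1}. Interpolation against a high order energy is used to recover lost derivatives in \cite{BSV}. We add two ingredients.

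\begin{enumerate}
\item \emph{Anisotropic weights.} For $\kappa>0$ the collapsing hypersurfaces are timelike for the faster wave, so they carry no coercive flux. With $h=T-t$, we give derivatives in $t$, $u$ and $\omega$ the weights $h^{1.1}$, $h^{0.8}$ and $h^{0.9}$. The weighted energy of every order then grows at most like one fixed power of $h^{-1}$. This step uses the simplicity of the eigenvalue, but not its position among the others.
\item \emph{A one-dimensional estimate in place of a descent scheme.} By interpolation, a spatial derivative costs at most $h^{-0.92}$, which is integrable. At low order we may therefore treat angular derivatives as sources. This lets us weight the wave families separately, according to the direction in which they cross the collapsing hypersurfaces.
\end{enumerate}

\section{The rescaled system and the limiting profile}
\subsection{The equations}
Define symmetric matrices $A(\xi)$ by $A(\xi)V=(\xi\cdot B,E\xi)$ for \eqref{W} and $A(\xi)V=(\xi\times B,-\xi\times E)$ for \eqref{M}. Both systems read $H\p_tV=A(\nabla)V$, with $H=\operatorname{diag}(G'I+2G''EE^T,I)$. Under \eqref{ansatz} we have $H=I+\delta r^{-2}Q$. Here $Q$ is a smooth symmetric matrix function of $(U,\delta r^{-2})$, whose value at $\delta=0$ is
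\[
Q_0(U)=\kappa\operatorname{diag}\big(|U_E|^2I+2U_EU_E^T,\,0\big).
\]
In the variables $(t,s,\omega)$, with $r=|t|+\delta s$, the system becomes
\begin{equation}\label{sys}
H\p_tU+(\delta^{-1}N+r^{-2}Q)\p_sU=r^{-1}\cD U,\qquad N=I-A(\omega),\quad \cD=A(\nabla_\omega)-A(\omega).
\end{equation}
Here $\nabla_\omega$ is the gradient on the unit sphere. The matrix $N$ has eigenvalues $0,1,2$, with orthogonal eigenprojections $\Pi,\Pi_1,\Pi_2$. We write $U^+=\Pi U$ and $U^\perp=U-U^+$.

\begin{lemma}\label{lemD}
The operator $\cD$ is skew-adjoint on $L^2(\Sp)$, and $\Pi\cD\Pi=0$. In particular $\Pi A(p)\Pi=0$ for $p\perp\omega$.
\end{lemma}
\begin{proof}
The first claim follows from $\nabla_\omega^*=-\nabla_\omega+2\omega$. For \eqref{W} we have $\cD(e,e\omega)=(e,\nabla_\omega e-e\omega)$, which $\Pi$ annihilates. For a tangential field $f$, the tangential part of $\nabla_\omega\times f$ is $\omega\times f$. Hence for \eqref{M} both components of $\cD U^+$ are radial. The last claim follows by taking principal symbols.
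\end{proof}

We call a lateral boundary $s=\sigma(t,\omega)$ \emph{admissible} if its energy flux matrix is nonnegative:
\begin{equation}\label{flux}
\delta^{-1}N+r^{-2}Q+r^{-1}A(\nabla_\omega\sigma)-(\p_t\sigma)H\ge0 .
\end{equation}
We use the classical theory of symmetric hyperbolic systems \cite[Chapter 2]{Ma}: smooth compactly supported data with $H\ge\frac12$ have a smooth local solution, and $H^k$ norms obey linear energy inequalities while the $C^1$ norm is bounded. These inequalities follow from Moser's commutator estimate, and they hold in any region with an admissible, uniformly Lipschitz lateral boundary. If a solution in such a region has $H\ge\frac12$ and is bounded in $C^1$ up to a finite time, it therefore has smooth limiting values at that time. Extending these values, we can continue the solution. We call this the \emph{continuation principle}. By finite speed of propagation, our solutions vanish for $s\le0$.

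\subsection{The limiting profile}
From here to the end of Section 3, $U_0$ is smooth on $\mathbb R\times\Sp$, is supported in $0\le s\le\ell$, and has $\Gamma>0$. Constants depend on $G$, $\ell$, $\Gamma^{-1}$ and the $C^k$ norms of $U_0$. They never depend on $\delta$ or $r_0$. For $\Gamma\tau\le2$, $|t|$ is bounded below, and $d\tau=t^{-2}dt$.

\begin{lemma}\label{lemlimit}
Equation \eqref{KK} has a smooth solution $\bar e$ with data $e_0$ for $0\le\tau<1/\Gamma$. The function $\hat e(\tau,u,\omega)=\bar e(\tau,\bar R,\omega)$ satisfies $|\hat e|^2=\rho_0$, and each of its derivatives is bounded uniformly on this interval.
\end{lemma}
\begin{proof}
It suffices to solve
\begin{equation}\label{ehat}
\bar\mu\,\p_\tau\hat e-\kappa\rho_0\,\p_u\hat e+\tfrac\kappa2(\p_u\rho_0)\hat e=0,\qquad \hat e|_{\tau=0}=e_0,
\end{equation}
with $|\hat e|^2=\rho_0$. For \eqref{W} take $\hat e=e_0$. For \eqref{M} let $Y=\bar\mu\p_\tau-\kappa\rho_0\p_u$. Since $\bar\mu>0$ and $\bar\mu\ge1-C\rho_0^{1/2}$, we have
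\[
Y(\tau-\kappa u)=\bar\mu+\kappa^2\rho_0\ge c>0 .
\]
The strip $0\le u\le\ell$ is invariant under $Y$. Each backward orbit in it therefore reaches $\tau=0$ in bounded parameter time, and $Y\tau=1$ there. Integration along orbits solves \eqref{ehat} with uniform bounds on all derivatives, and it preserves $\hat e\perp\omega$. Finally, $|\hat e|^2$ and $\rho_0$ both solve $Yf=-\kappa(\p_u\rho_0)f$, so they agree.
\end{proof}

Let $\bar U=\Pi\bar U$ be the field with $e(\bar U)=\bar e$. Then \eqref{KK} says that
\begin{equation}\label{limit}
\p_t\bar U+t^{-2}\Pi Q_0(\bar U)\p_s\bar U=0 .
\end{equation}

\section{Estimates before the shock and scattering data}
Fix $M\ge3\sup|U_0|+1$ and put
\begin{equation}\label{sigma}
\sigma(t)=\ell+2+4|\kappa|M^2(2/\Gamma-\tau).
\end{equation}
Since $|Q_0(U)|\le3|\kappa||U|^2$, the matrix \eqref{flux} is positive definite if $|U|\le M$ and $\delta$ is small. In this section norms are taken over $0\le s\le\sigma(t)$, $\omega\in\Sp$.

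\begin{proposition}\label{propearly}
Let $0<\vartheta<\frac12$ and $k\ge1$. For small $\delta$ and all $1\le r_0\le\infty$, there is a smooth solution with data $U_0$ in $\{s\le\sigma(t),\ \Gamma\tau\le1-\vartheta\}$. It satisfies $|U|\le M-\frac12$ and
\[
\int_{\Gamma\tau\le1-\vartheta}\|U-\bar U\|_{C^k_{s,\omega}}\,d\tau+\|U-\bar U\|_{C^k_{t,s,\omega}(\frac14\le\Gamma\tau\le1-\vartheta)}\le C_{k,\vartheta}\,\delta .
\]
\end{proposition}
\begin{proof}
We first take $r_0<\infty$. Assume as a bootstrap hypothesis that $|U|\le M$ and $\|U\|_{C^1_{s,\omega}}\le M_1$.

\emph{Step 1: Spatial derivatives.} Multiplying \eqref{sys} by $H^{-1}$ gives
\begin{equation}\label{sys2}
\big(\p_t+\delta^{-1}N\p_s-|t|^{-1}\cD\big)U=t^{-2}\big(-Q_0(U)A(\omega)\p_sU+\delta b_1\p_sU+\delta b_2\cD U\big),
\end{equation}
where $b_1,b_2$ are smooth in $(|t|^{-1},\delta,s,\omega,U)$. The operator on the left commutes with $\p_s$ and with the Lie derivatives along rotations. Apply at most $j$ of these. By Moser's estimate, the result solves the linear equation \eqref{sys} up to an error $O(t^{-2}\|U\|_{H^j})$ in $L^2$.

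Since $\delta\p_tU=O(1)$, both $\p_tH$ and $\p_s(r^{-2}Q)$ are $O(t^{-2})$. The term $r^{-1}\cD$ is skew-adjoint, and the boundary is admissible. As $t^{-2}$ is integrable, the energy inequality gives $\|U\|_{H^j}\le C_j$ for all $j$.

\emph{Step 2: Comparison with $\bar U$.} For $i=1,2$, Step 1 shows that
\begin{equation}\label{fast}
(\p_t+i\delta^{-1}\p_s)\Pi_iU=O(|t|^{-1})\quad\text{in every }C^j_{s,\omega}.
\end{equation}
The backward characteristics stay in the region. They reach $s=0$ or $t=-r_0$ within time $\delta\sigma(-r_0)$. Hence
\begin{equation}\label{perp}
\Pi_iU=\Pi_iU_0\big(s-i(t+r_0)/\delta,\omega\big)+O(\delta/|t|)\quad\text{in every }C^j_{s,\omega},
\end{equation}
and the first term vanishes once $t+r_0\ge\delta\sigma(-r_0)$. Applying $\Pi$ to \eqref{sys2} and using Lemma \ref{lemD}, we get
\begin{equation}\label{plus}
\p_tU^++t^{-2}\Pi Q_0(U^+)\p_sU^+=f,\qquad \|f\|_{C^j}\le C_j\big(|t|^{-1}\|U^\perp\|_{C^{j+1}}+\delta t^{-2}\big).
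\end{equation}
Thus $\int\|f\|_{C^j}dt\le C_j\delta$. Subtract \eqref{limit}. The difference solves a linear symmetric system whose coefficients are $O(t^{-2})$ in every $C^j$, and whose boundary flux is nonnegative by \eqref{sigma}. So $U^+-\bar U=O(\delta)$ in every $C^j_{s,\omega}$.

Together with \eqref{perp}, this gives the integral estimate, as well as
\[
|U|\le3\sup|U_0|+O(\delta),\qquad \|U\|_{C^1}\le\|\bar U\|_{C^1}+C\|U_0\|_{C^1}+O(\delta),
\]
with $C$ absolute. The bootstrap closes for $M_1$ large and then $\delta$ small. The continuation principle gives existence.

\emph{Step 3: Time derivatives.} On $\Gamma\tau\ge\frac18$, $|t|$ is bounded above. Suppose that $U,\dots,\p_t^jU$ are bounded in every spatial norm after some time $t'$ in this range. Differentiate \eqref{fast} up to $j$ times in $t$ and integrate from $s=0$. We find that $U^\perp,\dots,\p_t^jU^\perp$ are $O(\delta)$ after time $t'+\delta\sigma(-r_0)$. Then \eqref{sys2} bounds $\p_t^{j+1}U$. For small $\delta$, any fixed number of these steps is completed before $\Gamma\tau=\frac14$. From then on $U^\perp$ and $f$ are $O(\delta)$ in $C^k_{t,s,\omega}$. Differentiating \eqref{plus} and \eqref{limit} gives the same bound for $U^+-\bar U$.

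\emph{Step 4: The case $r_0=\infty$.} If $U_0=\Pi U_0$, then \eqref{perp} and \eqref{plus} give $\|U(t)-U_0\|_{C^j}\le C_j/|t|$, uniformly in $r_0$. For fixed $\delta$, \eqref{sys2} bounds all time derivatives uniformly in $r_0$. Also, $\tau(t)$ increases with $r_0$. So the region for each finite $r_0$ contains the part $t\ge-r_0$ of the region for $r_0=\infty$. By the Arzel\`a--Ascoli theorem, a subsequence converges as $r_0\to\infty$ to a solution with data $U_0$ and the same bounds.
\end{proof}

\section{The optical geometry and the bootstrap assumption}
\subsection{Conventions}
We return to $U_0\in\cB$. We shall choose a small $\epsilon$, large integers $m$ and $k$, a small $\eta$ and finally $\delta_0$, in this order. The constants $c,C$ depend only on $G$ and $\cB$. The constants $C_m$ may also depend on $m$, and $C_k$ on $m$ and $k$. \emph{None of them depends on $\eta$.} A term $O_\eta(\delta)$ may have a constant depending on $m$, $k$ and $\eta$.

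Define $t_0<t_1<t_*$ by
\[
\Gamma\tau(t_0)=\tfrac12,\qquad \Gamma\tau(t_*)=1,\qquad t_1=t_*-\eta .
\]
We take $\eta\le\frac12$ so small that $t_1-t_0\ge2\eta$ and $\Gamma\tau(t_*+\eta)\le2$. On $[t_0,t_*+\eta]$ we have $c\le|t|\le C$. In particular $\Gamma\tau(t_1)\le1-c\eta$.

For \eqref{M} we apply Proposition \ref{propearly} up to $t_1$, with $\ell=1$ and with $M$ fixed by $\cB$. For \eqref{W} we first extend the profile. Let $U_0^\sharp$ be its Seeley extension in $s$ \cite{Se}, which is linear and bounded in every $C^j$. We use $\zeta_1(s)U_0^\sharp(\zeta_2(s),\omega)$, where $\zeta_1=1$ and $\zeta_2=s$ for $s\le1$, $\zeta_1$ vanishes for large $s$, and
\[
0\le\zeta_1\le1,\quad|\zeta_1'|\le\eta^2,\qquad 0\le\zeta_2'\le1,\quad\zeta_2\le1+\eta^2 .
\]
This preserves the condition $U_0=\Pi U_0$ and increases $\Gamma$ by at most $C\eta^2$. So the proposition again applies up to $t_1$. The extension will enter only through terms $O_\eta(\delta)$.

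To make $N$ constant we lift to $SO(3)$. Let $g\in SO(3)$ act on $(E,B)$ by rotation, and replace $U$ by $g^{-1}U(t,s,g\mathbf e_3)$. Scalar functions on $\Sp$ are lifted by $\omega=g\mathbf e_3$. Let $X_1,X_2,X_3$ be a basis of left-invariant fields with $X_a(g\mathbf e_3)=g\mathbf e_a$ for $a=1,2$. They preserve Haar measure and have constant structure coefficients. Now $N=I-A(\mathbf e_3)$, and $\cD$ is $A(\mathbf e_1)X_1+A(\mathbf e_2)X_2$ plus a constant matrix. Summing over $a=1,2$, we can write \eqref{sys} as
\begin{equation}\label{sys3}
\p_tU+(\delta^{-1}N+J^0)\p_sU+J^aX_aU=F .
\end{equation}
Here $J^0=r^{-2}H^{-1}QA(\mathbf e_3)$, $J^a=-r^{-1}H^{-1}A(\mathbf e_a)$ and $F$ are smooth in $(t,s,U,\delta)$, up to $\delta=0$. We write $\langle w,w'\rangle_H=\langle Hw,w'\rangle$.

\subsection{The characteristic speeds}
The matrix
\[
\cA=\delta^{-1}N+J^0-p_aJ^a=\delta^{-1}\big(I-H^{-1}A(\mathbf e_3-\delta p/r)\big),\qquad p=(p_1,p_2,0),
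\]
is self-adjoint for $\langle\cdot,\cdot\rangle_H$, and $H\cA-\delta^{-1}N$ is smooth up to $\delta=0$. Let $(t,s,U,p)$ range over a compact set. Let $\Pi'$ be the spectral projection of $\delta\cA$ for its eigenvalues near $0$, and let $\Pi''=I-\Pi'$. On the range of $\Pi''$ the eigenvalues of $\cA$ exceed $1/(2\delta)$.

\begin{lemma}\label{lemspec}
The matrices $\Pi'$ and $\cA\Pi'$ are smooth up to $\delta=0$. Near any compact set on which $\delta=0$ and $U=\Pi U\ne0$, the restriction of $\cA\Pi'$ to the range of $\Pi'$ has a smooth simple eigenvalue $\lambda$ with a smooth eigenprojection $P$. On that set,
\[
\lambda=\tfrac32\kappa t^{-2}|e(U)|^2,\qquad P=|U|^{-2}UU^T .
\]
Near the set, with $P^\flat=\Pi'-P$, we have
\begin{equation}\label{gap}
|(I-P)w|\le C|(\cA-\lambda)w|,\qquad \kappa\langle(\cA-\lambda)\Pi'w,w\rangle_H\le-c|P^\flat w|^2 .
\end{equation}
\end{lemma}
\begin{proof}
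Since $\delta\cA=N+O(\delta)$ is smooth, so is $\Pi'=\Pi+O(\delta)$. Thus $\Pi'N\Pi'=O(\delta^2)$, and $\cA\Pi'=\Pi'\cA\Pi'$ is smooth. By Lemma \ref{lemD} its value at $\delta=0$ is $t^{-2}\Pi Q_0(U)\Pi$. For $U=\Pi U$, this acts on the range of $\Pi$ by
\[
e'\mapsto\tfrac\kappa2t^{-2}\big(|e|^2e'+2(e\cdot e')e\big).
\]
Its eigenvalues are $\frac32\kappa t^{-2}|e|^2$ and, for \eqref{M} only, $\frac12\kappa t^{-2}|e|^2$. Both are simple, and the lemma follows by perturbation.
\end{proof}

For \eqref{W} we have $P=\Pi'$. Then $\lambda$ is defined for all bounded $U$, it is the smallest eigenvalue of $\cA$, and
\begin{equation}\label{lamscalar}
\lambda=\delta^{-1}\Big(1-(G'+2E^2G'')^{-1/2}\big(1+\delta^2|p|^2r^{-2}\big)^{1/2}\Big)=t^{-2}\big(\tfrac32\kappa U_E^2+O(\delta)\big).
\end{equation}
This expansion holds with all derivatives in $(s,U,p)$, uniformly as $t\to-\infty$.

\subsection{The optical coordinates}
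We put $s=R(t,u,\omega)$, where $R$ solves
\begin{equation}\label{eik}
\p_tR=\Lambda(t,u,\omega,R,U,XR),
\end{equation}
with $U$ evaluated at $s=R$ and with $p_a=X_aR$.

For \eqref{W} we take $0\le u\le1$ and $\Lambda=\lambda$, with $R=u$ at $\tau=0$.

For \eqref{M} we take $0\le u\le3$. On $1\le u\le3$ we redefine $\bar R=u+\zeta(u)(\sigma(t)-3)$, where $\zeta$ is smooth and nondecreasing, vanishes for $u\le1$, and equals $1$ for $u\ge2$. On $\cO$ we have $\rho_0\ge c$. Let $\chi$ be a smooth function of $\rho_0$ which equals $1$ on $\cO$ and vanishes where $\rho_0\le c/2$. We take
\[
\Lambda=\chi\lambda+(1-\chi)\p_t\bar R,\qquad R(t_0)=\bar R(t_0).
\]
Thus the eikonal equation is imposed only where the two light speeds differ.

In both cases the equation is invariant under $g\mapsto gg'$ when $g'\mathbf e_3=\mathbf e_3$, so $R$ is a function of $(t,u,\omega)$. Let $\Sigma$ be the product of the $u$-interval with $SO(3)$, and regard $\cO$ as a subset of $\Sigma$. From now on all derivatives are taken in the coordinates $(t,u,g)$. We put
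\[
\Phi=(U,R),\qquad \bar\Phi=(\bar U|_{s=\bar R},\bar R),\qquad \mu=\p_uR .
\]

\begin{lemma}\label{leminit}
For small $\delta$, $R$ exists and is smooth up to $t_1$, with $\mu>0$. Moreover $\Phi=\bar\Phi+O_\eta(\delta)$ in $C^{k+1}([t_0,t_1]\times\Sigma)$, and
\begin{equation}\label{init}
\|\Phi\|_{C^{k+1}([t_0,t_1]\times\Sigma)}\le C_k .
\end{equation}
\end{lemma}
\begin{proof}
The solution $U(t,s,\omega)$ is already known. So \eqref{eik} is a Hamilton--Jacobi equation with parameter $u$, in which we use $\tau$ as time. Replacing $(U,\delta)$ by $(\bar U,0)$ gives a limiting equation, which $\bar R$ solves. Its Hamiltonian is independent of $p$, so $\omega$ is constant along its characteristics.

By Proposition \ref{propearly}, Lemma \ref{lemspec} and \eqref{lamscalar}, the two Hamiltonians are bounded in $C^{k+3}$ near the graph of $(\bar R,X\bar R)$, and differ there by $O_\eta(\delta)$ in $L^1_\tau C^{k+3}$. On $[t_0,t_1]$ this holds uniformly, time derivatives included. By Gronwall's inequality the characteristic flows differ by $O_\eta(\delta)$ in $C^{k+2}$. In particular their projections to $\Sp$ are diffeomorphisms. This gives existence and the comparison. Finally, Lemma \ref{lemlimit} bounds $\bar\Phi$ independently of $\eta$. For \eqref{W}, note that $\hat e=e_0$ on $\Sigma$, whatever the extension.
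\end{proof}

Set
\[
q=\p_tU+J^aX_aU-F,\qquad \cM=\cA-\p_tR,\qquad \cL=\mu(\p_t+J^aX_a)+\cM\p_u .
\]
In the new coordinates the operator on the left of \eqref{sys3} is $\mu^{-1}\cL$, and the system is
\begin{equation}\label{main}
\mu q+\cM\p_uU=0 .
\end{equation}
Both $\cM$ and $H\cM$ differ from the \emph{constant} matrix $\delta^{-1}N$ by terms smooth up to $\delta=0$. Their derivatives therefore contain no negative power of $\delta$. On $\cO$ we have $\cM=\cA-\lambda$, and hence
\begin{equation}\label{null}
P\cM=\cM P=0,\qquad Pq=0,\qquad P(\p_u\cM)P=0 .
\end{equation}
At $u=0$, $U$ vanishes to infinite order. At the outer end of $\Sigma$, $H\cM$ is the matrix \eqref{flux}. It is nonnegative, by \eqref{sigma} for \eqref{M} and by the minimality of $\lambda$ for \eqref{W}. All boundary terms in our energy estimates can therefore be dropped.

\subsection{The bootstrap assumption}
Let $Z^\alpha$ denote a word of length $|\alpha|$ in the fields $\p_t,\p_u,X_1,X_2,X_3$. Let $T\in(t_1,t_*+\eta]$ be maximal such that $U$ and $R$ continue smoothly to $[t_1,T)\times\Sigma$, with $\mu>0$ and
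\begin{equation}\label{B}\tag{B}
|Z^\alpha\Phi(t)-Z^\alpha\Phi(t_1)|\le\epsilon\qquad\text{for }|\alpha|\le m .
\end{equation}
For $\epsilon$ small, $|U|\le M$ in the case of \eqref{M}, and Lemma \ref{lemspec} applies wherever $\lambda$ or $P$ is used. We put
\[
h=T-t,\qquad 0<h\le2\eta\le1\quad\text{on }[t_1,T).
\]
The main estimate is the following.

\begin{theorem}\label{thmest}
If $\epsilon$ is small, $m$ and then $k$ are large, and $\delta$ is small, then
\[
|\p_tZ^\alpha\Phi|\le C_kh^{-1/2}\qquad\text{on }[t_1,T)\times\Sigma,\quad|\alpha|\le m .
\]
\end{theorem}

\section{The behavior of the inverse density function}
Let $v=\mu^{-1}\p_uU$, which is $\p_sU$ in the old coordinates. By \eqref{main}, $q=-\cM v$.

\begin{lemma}\label{lemmu}
For $\epsilon$ small, the following hold on $[t_1,T)$.
\begin{enumerate}
\item Off $\cO$ we have $\mu\ge\frac14$. On $\cO$ we have $\p_t\mu\le-c$.
\item $ch\le\mu\le C$, \ $-\p_t\mu\le1.05\,\mu/h$, \ and $|X_a\mu|\le C\mu^{1/2}$.
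\item $|v|+|\cL v|\le C/\mu$. On $\cO$, $|(I-P)v|\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $t_1$ we have $\p_u\bar R\ge\frac12$ off $\cO$ and $\p_t\bar\mu\le-\frac12\Gamma t_1^{-2}$ on $\cO$. So (1) follows from Lemma \ref{leminit} and \eqref{B}.

Since $|\p_t^2\mu|\le C$ and $\eta$ is small, at a fixed point of $\cO$ the function $-\p_t\mu$ varies by a factor at most $1.05$. Integrating from $t$ to $T$ and using $\mu>0$ gives $\mu\ge-h\p_t\mu/1.05$. This proves the first two bounds in (2) on $\cO$. Off $\cO$ they follow from (1) and $h\le2\eta$. The third is the inequality $|f'|^2\le2f\sup|f''|$ for nonnegative functions on $\mathbb R$, applied along the flow of $X_a$.

In the old coordinates, $\p_sU$ and $X_aU$ are $O(\mu^{-1})$. Differentiating \eqref{sys3} in $s$ therefore gives $\mu^{-1}\cL v=O(\mu^{-2})$. The last bound follows from \eqref{gap} and $|q|\le C$.
\end{proof}

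\begin{proposition}\label{propmu}
On $[t_1,T)\times\cO$ we have $\mu=\bar\mu+O_\eta(\delta)$ and $|\p_uU_E|\ge c$. Consequently $T\le t_*+O_\eta(\delta)$.
\end{proposition}
\begin{proof}
By \eqref{main} and \eqref{B}, $N\p_uU=O_\eta(\delta)$ in $C^{m-1}$. Integration from $u=0$ gives $U^\perp=O_\eta(\delta)$ in $C^{m-1}$. By Lemma \ref{lemspec}, the following then hold in $C^1(\cO)$, up to errors $O_\eta(\delta)$:
\[
P=|U^+|^{-2}U^+(U^+)^T,\qquad q=\p_tU^+-|t|^{-1}\cD U^+,\qquad \p_tR=\tfrac32\kappa t^{-2}|e(U)|^2 .
\]
Here $\cD$ acts at fixed $(t,u)$. Since $Pq=0$ and $\Pi\cD\Pi=0$, we get $\p_t|e(U)|^2=O_\eta(\delta)$ in $C^1(\cO)$. By Lemma \ref{leminit}, $|e(U)|^2=\rho_0+O_\eta(\delta)$, and then $R=\bar R+O_\eta(\delta)$, both in $C^1(\cO)$. The first two claims follow, since $|\p_u\rho_0|\ge c$ on $\cO$. The last follows from $\mu>0$ and $\min_{\cO}\bar\mu=1-\Gamma\tau$.
\end{proof}

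\section{Top order energy estimates}
Let $\|\cdot\|$ be the $L^2(\Sigma)$ norm. If a word $\alpha$ has $\alpha_t$ letters $\p_t$, $\alpha_u$ letters $\p_u$ and $\alpha_X$ letters $X_a$, its \emph{weight} is
\[
[\alpha]=1.1\,\alpha_t+0.8\,\alpha_u+0.9\,\alpha_X .
\]
Write $U_\alpha=Z^\alpha U$ and $R_\alpha=Z^\alpha R$. Alinhac's good unknown is $W_\alpha=U_\alpha-R_\alpha v$. With a constant $L\ge1$, to be fixed in terms of $G$ and $\cB$, define
\[
\cE_\alpha=h^{2[\alpha]}\int_\Sigma\big(\mu\langle W_\alpha,W_\alpha\rangle_H+L^2h^{-1}R_\alpha^2\big),\qquad \cE_{\le k}=1+\sum_{3\le|\alpha|\le k}\cE_\alpha .
\]
By Lemma \ref{lemmu}, with $C$ independent of $L$ and $\alpha$,
\begin{equation}\label{coer}
h^{[\alpha]}\Big(\|\mu^{1/2}U_\alpha\|+h^{1/2}\|U_\alpha\|+h^{1/2}\|W_\alpha\|+Lh^{-1/2}\|R_\alpha\|\Big)\le C\cE_\alpha^{1/2}.
\end{equation}
For $|\alpha|=1,2$, assumption \eqref{B} gives $\cE_\alpha\le CL^2$.

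\begin{proposition}\label{proptop}
There is a constant $C_0$, independent of $m$ and $k$, such that if $m\ge C_0+13$, then $\cE_{\le k}\le C_kh^{-C_0}$ on $[t_1,T)$.
\end{proposition}

Let $\Psi$ consist of $\Phi$ and its first derivatives $Z\Phi$. We argue by induction on the order, using the statement
\begin{equation}\label{Hk}\tag{$\mathrm I_k$}
h^{[\beta]}|Z^\beta\Psi|\le C_kh^{0.8\min(|\beta|,2)}\qquad\text{for }|\beta|\le k/2 .
\end{equation}
By \eqref{B}, this inequality holds whenever $|\beta|\le m-1$. So \eqref{Hk} holds for $k\le2m-2$. In Sections 6.1--6.3 we derive the bound for $\cE_{\le k}$ from \eqref{Hk}. In Section 6.4 we derive $(\mathrm I_{k+1})$ from that bound.

\subsection{Commutator estimates}
Fix $\alpha$ with $3\le|\alpha|\le k$. We say that a function $f$ has \emph{rate} $\nu$ if
\[
h^{[\alpha]}\|f\|\le C_kh^\nu\cE_{\le k}^{1/2},
\]
and that it is \emph{negligible} if it has rate $-0.4$. By \eqref{coer}, for $1\le|\gamma|\le k$,
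\begin{equation}\label{rates}
U_\gamma,\ \ \mu^{1/2}U_\gamma,\ \ R_\gamma\quad\text{have rates}\quad[\alpha]-[\gamma]-0.5,\ \ [\alpha]-[\gamma],\ \ [\alpha]-[\gamma]+0.5 .
\end{equation}
Also $W_\alpha$ has rate $-0.5$. Paired with $h^{2[\alpha]}W_\alpha$, a negligible term thus contributes at most $C_kh^{-0.9}\cE_{\le k}$.

Write \eqref{main} as $\delta^{-1}N\p_uU+\cG(t,\Psi)=0$, where
\[
\cG=(\p_uR)(\p_tU+J^aX_aU-F)+\big(J^0-(X_aR)J^a-\p_tR\big)\p_uU .
\]
By the chain rule, $Z^\alpha\cG$ is a sum of products $Z^{\beta_1}\Psi\cdots Z^{\beta_j}\Psi$ with bounded coefficients. The $\beta_i$ are disjoint nonempty subwords of $\alpha$, and we take $\beta_1$ to be longest. Terms with $j=0$ are bounded and have rate $[\alpha]$. For the others, call $d=|\alpha|-|\beta_1|$ the \emph{defect}. If $d\ge1$, then \eqref{coer} gives $h^{[\beta_1]}\|Z^{\beta_1}\Psi\|\le C_kh^{-1.6}\cE_{\le k}^{1/2}$, and \eqref{Hk} applies to the other factors. Hence
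\begin{equation}\label{defect}
\text{terms of defect $1$ have rate $-0.8$, and terms of defect at least $2$ have rate $0$.}
\end{equation}
The same holds for any smooth function of $(t,u,g,\Psi)$ in place of $\cG$.

\emph{Terms of defect $0$.} Commuting $X_a$ with $Z^\alpha$ produces terms $O(\mu|U_\gamma|+|R_\gamma|)$ with $|\gamma|=|\alpha|$ and $[\gamma]=[\alpha]$. They are negligible. The dependence of $\cG$ on undifferentiated $\Phi$ gives terms bounded by $C(|U_\alpha|+|R_\alpha|)$, with $C$ independent of $\alpha$. Since $q=-\cM v$, the remaining terms, together with $\delta^{-1}N\p_uU_\alpha$, are
\[
\cL U_\alpha+(\p_uR_\alpha)q-\big(\p_tR_\alpha+(X_aR_\alpha)J^a\big)\p_uU=\cL W_\alpha+R_\alpha\cL v .
\]
So the derivatives of $R$ of order $|\alpha|+1$ are absorbed in $\cL W_\alpha$.

\emph{Terms of defect $1$.} These are indexed by a letter $Z$ of $\alpha$. Let $\beta$ be the word left when this letter is deleted. The terms containing $Z^\beta\Phi$ or $Z^\beta Z'R$ are negligible by \eqref{rates}. The others are
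\[
(Z\mu)Z^\beta\p_tU+Z(\mu J^a)Z^\beta X_aU+(Z\cM)Z^\beta\p_uU .
\]
If $Z$ is one of the $X_b$, these have rates $-0.2$, $0$ and $-0.4$, because $|X_b\mu|\le C\mu^{1/2}$. If $Z=\p_t$, the first is $(\p_t\mu)U_\alpha$, and the others have rates $-0.3$ and $-0.2$. If $Z=\p_u$, their sum is $\Xi+\mu(\p_uJ^a)Z^\beta X_aU$, where
\[
\Xi=(\p_u\mu)Y+(\p_u\cM)U_\alpha,\qquad Y=Z^\beta\p_tU+J^aZ^\beta X_aU ,
\]
and the term added to $\Xi$ has rate $-0.1$.

Using Lemma \ref{lemmu}(3), we conclude that
\begin{equation}\label{commuted}
\cL W_\alpha=-\alpha_t(\p_t\mu)(W_\alpha+R_\alpha v)-\alpha_u\Xi+f_1+f_2 .
\end{equation}
Here $|f_1|\le C(|U_\alpha|+\mu^{-1}|R_\alpha|)$ with $C$ independent of $\alpha$, and $f_2$ is negligible.

\subsection{The term $\Xi$}
\begin{lemma}\label{lemXi}
If $\alpha_u\ge1$, then $h^{2[\alpha]}\int_\Sigma|\langle W_\alpha,\Xi\rangle_H|\le C_kh^{-0.8}\cE_{\le k}$.
\end{lemma}
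\begin{proof}
By \eqref{rates}, $\Xi$ has rate $-0.8$, while $\mu^{1/2}Y$ and $\mu^{1/2}\Xi$ have rate $-0.3$. This settles the region off $\cO$, where $\mu\ge\frac14$.

On $\cO$, apply $Z^\beta$ to \eqref{main} and to $Pq=0$. Since $[\beta]=[\alpha]-0.8$, \eqref{defect} for the word $\beta$ shows that all terms of positive defect have rate $0$. By \eqref{rates}, so do $Z^\beta\Phi$ and $Z^\beta Z'R$. What remains shows that
\[
\cM U_\alpha+\mu Y\quad\text{and}\quad PY\quad\text{have rate $0$ on $\cO$.}
\]
By \eqref{gap} and Lemma \ref{lemmu}(3),
\[
|(I-P)U_\alpha|+|(I-P)W_\alpha|\le C\mu|Y|+f,
\]
where $f$ has rate $0$. By \eqref{null}, $P\Xi=(\p_u\mu)PY+P(\p_u\cM)(I-P)U_\alpha$, which therefore has rate $-0.3$. Since $P$ is self-adjoint for $\langle\cdot,\cdot\rangle_H$,
\[
|\langle W_\alpha,\Xi\rangle_H|\le C\big(|W_\alpha||P\Xi|+\mu|Y||\Xi|+f|\Xi|\big).
\]
The rates in these three products add up to $-0.8$, $-0.6$ and $-0.8$.
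\end{proof}

\subsection{The energy inequality}
The matrices $\mu H$, $\mu HJ^a$ and $H\cM$ are symmetric, and their first derivatives are bounded by $C$. Hence
\[
\frac d{dt}\int_\Sigma\mu\langle W_\alpha,W_\alpha\rangle_H\le C\|W_\alpha\|^2+2\int_\Sigma\langle W_\alpha,\cL W_\alpha\rangle_H .
\]
Multiply by $h^{2[\alpha]}$ and insert \eqref{commuted}. We use Lemma \ref{lemmu} and \eqref{coer}. The term $-\alpha_t(\p_t\mu)W_\alpha$ contributes at most $2.1\,\alpha_th^{-1}\cE_\alpha$. The term $-\alpha_t(\p_t\mu)R_\alpha v$ contributes at most $C\alpha_tL^{-1}h^{-1}\cE_\alpha$. The terms $f_1$ and $C\|W_\alpha\|^2$ contribute at most $Ch^{-1}\cE_\alpha$.

Next apply $Z^\alpha$ to \eqref{eik}. The function $\Lambda$ depends on the unknowns only through $U$, $R$ and $XR$. In a term of positive defect, $h^{[\beta_1]}$ times the norm of the longest factor is therefore at most $C_kh^{-0.5}\cE_{\le k}^{1/2}$, and the term has rate $0.3$. Thus
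\[
\p_tR_\alpha-\Lambda_{p_a}X_aR_\alpha=f_3+f_4,\qquad|f_3|\le C(|U_\alpha|+|R_\alpha|),\qquad f_4\text{ negligible}.
\]
Multiply by $2L^2h^{2[\alpha]-1}R_\alpha$ and integrate by parts. By \eqref{coer}, the transport term and $f_3$ contribute at most $CLh^{-1}\cE_\alpha$.

Adding the two inequalities, differentiating the powers of $h$, and using Lemma \ref{lemXi}, we obtain
\[
\frac{d\cE_\alpha}{dt}\le\frac1h\Big(-2[\alpha]+2.1\,\alpha_t+\frac{C\alpha_t}L+CL\Big)\cE_\alpha+C_kh^{-0.9}\cE_{\le k}.
\]
Here $C$ is independent of $\alpha$, $m$ and $L$. Fix $L$ with $C/L\le0.1$. Since $2[\alpha]\ge2.2\,\alpha_t$, the parenthesis is at most $C_0:=CL$. By \eqref{init}, $\cE_{\le k}(t_1)\le C_k$. Gronwall's inequality gives $\cE_{\le k}\le C_kh^{-C_0}$.

\subsection{The induction step}
Let $k\ge2m-2$. Since $\dim\Sigma=4$, Sobolev's inequality costs three spatial derivatives. With \eqref{coer} it gives
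\begin{equation}\label{sob}
h^{[\alpha]}|Z^\alpha\Phi|\le C_kh^{-C_0/2-4}\qquad\text{for }|\alpha|\le k-3 .
\end{equation}
Fix a point $(t,u,g)$ and freeze $h=T-t$. Consider the product of $[t-h^{1.1},t]$, a $u$-interval of length $h^{0.8}$ containing $u$, and a ball of radius $h^{0.9}$ about $g$. On this box $T-t'$ lies between $h$ and $2h$. So \eqref{sob} holds throughout the box, by \eqref{init} where $t'<t_1$. Rescale the box to unit size. The fields $h^{[Z]}Z$ then form a frame whose coefficient matrix and its inverse are bounded with all derivatives.

Let $f=h^{[\gamma]}Z^\gamma\Phi$ with $|\gamma|=m$, and let $j=k-3-m$. On the unit box, $\|f\|_{C^0}\le C_mh^{0.8m}$ by \eqref{B}, and $\|f\|_{C^j}\le C_kh^{-C_0/2-4}$. For $i\le j/2$, interpolation and $m\ge C_0+13$ give
\[
\|f\|_{C^i}\le C_k\|f\|_{C^0}^{1/2}\|f\|_{C^j}^{1/2}\le C_kh^3 .
\]
Hence $h^{[\alpha]}|Z^\alpha\Phi|\le C_kh^3$ for $m\le|\alpha|\le m+j/2$. Since $m+j/2\ge(k+3)/2$, we get $h^{[\beta]}|Z^\beta\Psi|\le C_kh^{1.9}$ for $m\le|\beta|\le(k+1)/2$. This proves $(\mathrm I_{k+1})$ and completes the proof of Proposition \ref{proptop}.\qed

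\section{Lower order energy estimates}
Fix $m\ge C_0+13$, no smaller than the integer in the Main Theorem, and put $n=m+4$. Let
\[
\bU=(Z^\alpha U)_{|\alpha|\le n},\qquad \bR=(Z^\alpha R,\ Z^\alpha\p_uR,\ Z^\alpha XR)_{|\alpha|\le n},\qquad S=1+|\bU|+|\bR| .
\]

\subsection{The cost of a spatial derivative}
\begin{lemma}\label{leminterp}
If $k$ is large in terms of $m$, then
\begin{gather*}
\|\bU\|_{H^1(\Sigma)}\le C_kh^{-0.92}(1+\|\bU\|),\qquad \|\bR\|_{H^1(\Sigma)}\le C_kh^{-0.92}(1+\|\bR\|),\\
\|\mu^{1/2}X\bU\|\le C_kh^{-0.92}\big(1+\|\mu^{1/2}\bU\|\big).
\end{gather*}
\end{lemma}
\begin{proof}
Let $d_0=1.1(n+1)+(C_0+1)/2$. Take an integer $j\ge50d_0$ and put $k=n+1+j$. Proposition \ref{proptop} gives $\|(\bU,\bR)\|_{H^j}\le C_kh^{-0.9j-d_0}$. The first two bounds follow from $\|f\|_{H^1}\le C_j\|f\|^{1-1/j}\|f\|_{H^j}^{1/j}$.

For the third, put $a_i=\sum_{|\gamma|\le i}h^{0.9|\gamma|}\|\mu^{1/2}X^\gamma\bU\|$. For each field $X=X_b$ we have
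\[
\|\mu^{1/2}Xf\|^2=-\int_\Sigma\big(\mu\,f\cdot X^2f+(X\mu)\,f\cdot Xf\big),\qquad|X\mu|\le Ch^{-1/2}\mu .
\]
Hence $a_i^2\le C_ka_{i-1}a_{i+1}$ for $1\le i<j$, which implies $a_1\le C_ka_0^{1-1/j}a_j^{1/j}$. Finally, $a_j\le C_kh^{-d_0}$.
\end{proof}

\subsection{The one-dimensional estimate}
Let $w=Z^\alpha U$ with $|\alpha|\le n$. In this section we use \eqref{eik} to write $\cM=\cA-\Lambda$. By \eqref{main},
\begin{equation}\label{oned}
\mu\p_tw+\cM\p_uw=f,\qquad f=-\mu Z^\alpha(J^aX_aU-F)-[Z^\alpha,\mu]q-[Z^\alpha,\cM]\p_uU .
\end{equation}
In each product that occurs, all factors but one have order at most $m$ and are bounded by \eqref{B}. Therefore
\begin{equation}\label{fbound}
|f|\le C_m(\mu|X\bU|+S)\quad\text{on }\Sigma,\qquad |Pf|\le C_m\mu(|X\bU|+S)\quad\text{on }\cO .
\end{equation}
For the second bound, note that $Pf=\mu P\p_tw$ by \eqref{null}, and estimate $P\p_tw$ by applying $Z^\alpha$ to $Pq=0$.

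With a large constant $K$, we use the multiplier
\[
\Theta=\theta\,\Pi'+\exp(-u)\,\Pi'',\qquad\theta=\exp(K\kappa u).
\]
The matrix $H\Theta$ is symmetric and positive definite. The matrix $H\Theta\cM$ is symmetric, and it is nonnegative at the outer boundary.

\begin{lemma}\label{lemoned}
If $K$ is large in terms of $m$ and $\delta$ is small, then
\[
\frac d{dt}\sum_{|\alpha|\le n}\int_\Sigma\mu\langle\Theta Z^\alpha U,Z^\alpha U\rangle_H\le C_m\Big(1+\|\bR\|^2+\|\mu^{1/2}\bU\|^2+\|\mu^{1/2}\bU\|\,\|\mu^{1/2}X\bU\|\Big).
\]
\end{lemma}
\begin{proof}
Until $K$ is fixed, $c$ and $C_m$ are independent of $K$. By \eqref{oned}, the time derivative of each integral is at most $\int_\Sigma I_\alpha$, where
\[
I_\alpha=\langle\p_t(\mu H\Theta)w,w\rangle+\langle\p_u(H\Theta\cM)w,w\rangle+2\langle\Theta w,f\rangle_H .
\]
We have
\[
\p_u(H\Theta\cM)=K\kappa\theta H\cM\Pi'-\exp(-u)H\cM\Pi''+\theta\,\p_u(H\cM\Pi')+\exp(-u)\,\p_u(H\cM\Pi'').
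\]
The second term contributes at most $-c\delta^{-1}|\Pi''w|^2$. The two derivatives on the right are bounded, by Lemma \ref{lemspec} and because $H\cM\Pi''=H\cM-H\cM\Pi'$. Off $\cO$ we have $\mu\ge\frac14$, so there
\[
I_\alpha\le\mathrm{Err}:=C_{m,K}\,\mu|\bU|(|X\bU|+S).
\]

On $\cO$, the symmetric matrix $H\cM\Pi'$ annihilates the range of $I-P^\flat$. The quadratic form of its derivative therefore vanishes on that range, and is bounded by $C|P^\flat w||w|$. In the same way, the form of $\p_u(H\cM\Pi'')$ is bounded by $C|\Pi''w||w|$. Using $\p_t\mu\le-c$, \eqref{gap} and \eqref{fbound}, we find
\[
I_\alpha\le-c\theta|\Pi'w|^2-cK\theta|P^\flat w|^2-c\delta^{-1}|\Pi''w|^2+C_m\big(\theta|P^\flat w|+|\Pi''w|\big)S+\mathrm{Err}.
\]
Suppose that $\delta\le\min(\theta^{-1},\theta/K)$ on $\Sigma$. Young's inequality and summation over $\alpha$ give
\[
\sum_\alpha I_\alpha\le-c\theta|\bU|^2+C_mK^{-1}\theta\big(1+|\bU|^2+|\bR|^2\big)+\mathrm{Err}.
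\]
Fix $K$ with $C_m/K\le c$, take $\delta$ small accordingly, and integrate.
\end{proof}

\subsection{Proof of Theorem \ref{thmest}}
Put
\[
\cF^2=1+\sum_{|\alpha|\le n}\int_\Sigma\mu\langle\Theta Z^\alpha U,Z^\alpha U\rangle_H+h^{0.9}\|\bR\|^2 .
\]
Then $\|\bU\|\le C_mh^{-1/2}\cF$ and $\|\bR\|\le h^{-0.45}\cF$. By Lemmas \ref{leminterp} and \ref{lemoned}, the derivative of the sum is at most $C_kh^{-0.92}\cF^2$. Differentiating \eqref{eik}, and using \eqref{B} and Lemma \ref{leminterp}, we also get
\[
\|\p_t\bR\|\le C_m\big(1+\|\bU\|_{H^1}+\|\bR\|_{H^1}\big)\le C_kh^{-1.42}\cF .
\]
Since $h$ decreases, the derivative of $h^{0.9}\|\bR\|^2$ is at most $C_kh^{0.45-1.42}\cF^2$. Altogether,
\[
\frac d{dt}\cF^2\le C_kh^{-0.97}\cF^2 .
\]
The coefficient is integrable, and $\cF(t_1)\le C_k$ by \eqref{init}. Hence $\cF\le C_k$ and $\|\bU\|+\|\bR\|\le C_kh^{-1/2}$. Since $n=m+4$, Sobolev's inequality completes the proof.\qed

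\section{Completion of proof}
\subsection{Shock formation}
By Theorem \ref{thmest}, $\Phi$ extends to $[t_1,T]\times\Sigma$ as a $C^m$ function, and the left side of \eqref{B} is at most $C_k\eta^{1/2}$. As $C_k$ does not depend on $\eta$, we can fix $\eta$ so that this is at most $\epsilon/2$. We then take $\delta_0$ so small that all earlier requirements hold and that Proposition \ref{propmu} gives $T<t_*+\eta$.

Suppose that $\min\mu(T,\cdot)>0$. Then $U$ is bounded in $C^1$ in the original coordinates, and the lateral boundary is admissible and uniformly Lipschitz. By the continuation principle, $U$ extends smoothly past $T$. Since $R$ is $C^m$ up to $T$, the characteristics of \eqref{eik} project to the flow of a $C^1$ vector field on $\Sp$. This flow is a diffeomorphism at $T$, so the method of characteristics continues $R$ smoothly as well. As \eqref{B} has been strictly improved, this contradicts the maximality of $T$.

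Hence $\mu$ vanishes somewhere at time $T$, necessarily in $\cO$. Proposition \ref{propmu} gives $1-\Gamma\tau(T)=O_\eta(\delta)$, which is \eqref{time}. In particular $T-t_1\ge\eta/2$.

Let $\cW$ be the region bounded by $s=R(t,1,\omega)$ for \eqref{W}, and by \eqref{sigma} for \eqref{M}. Part (3) of the Main Theorem now follows from \eqref{B}, Lemma \ref{lemmu} and Proposition \ref{propmu}. The bound on $V$ follows from Proposition \ref{propearly} and \eqref{B}. Finally,
\[
\p_r(rE)=\delta^{-1/2}\mu^{-1}\p_uU_E .
\]
Everywhere we have $\mu\ge ch$ and $|\p_uU_E|\le C$. At a point $(u,\omega)$ with $\mu(T,u,\omega)=0$ we have $\mu\le Ch$ and $|\p_uU_E|\ge c$. This proves (2).

\subsection{Uniqueness and the constraints}
Let $U'$ be another solution in $\cW$ with the same data. Then $U-U'$ solves the linear equation \eqref{sys}, with the coefficients of $U$ and with the source
\[
\big(H(U')-H(U)\big)(\p_t+\delta^{-1}\p_s)U'=O\big(t^{-2}|U-U'|\big).
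\]
The lateral boundary is admissible for $U$, and $t^{-2}$ is integrable at $-\infty$. The $L^2$ norm of $U-U'$ tends to zero as $t\to-r_0$, by bounded convergence if $r_0=\infty$. The energy inequality therefore gives $U=U'$ up to any time before $T$.

If $r_0=\infty$, then $V(t,x)=0$ for $t\le-|x|$. With each of its points, $\cW$ contains all earlier points with the same $x$. The constraint quantities are independent of $t$, so they vanish. For \eqref{W}, the potential is $\phi=\int_{-\infty}^tE\,dt'$. This completes the proof of the Main Theorem.\qed

\end{document}
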